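\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TC}{T^{\mathbb{C}}M}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

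\begin{document}

\title[Sharp Haantjes criteria and the Jordan--Chevalley problem]{Sharp Haantjes Criteria and the Jordan--Chevalley Problem for Operator Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A45, 58A30}

\begin{abstract}
We prove that the generalized eigen-distributions of an operator field on a manifold of dimension $n\geq 3$ are mutually integrable if and only if its generalized Nijenhuis torsion of level $2n-3$ vanishes. This level is optimal, and we compute the optimal level for each Jordan type. No assumption is made on the spectrum.

We also solve the Jordan--Chevalley problem of Tempesta and Tondo at generic points, in all dimensions and for all Jordan types, by means of a differential version of the Cayley--Hamilton identity. For $\mathrm{gl}$-regular operators the criterion reduces to the vanishing of $n-1$ explicit tensors. We determine all the Jordan types for which a test linear in the first derivatives exists, and we show that no test of bounded order works in every dimension.
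\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The question of whether an operator field can be simplified by a change of coordinates was first studied with tensorial methods by Nijenhuis \cite{Nij} and Haantjes \cite{Haa}. For a semisimple operator, Haantjes's theorem gives a complete answer: the eigen-distributions and their sums are integrable exactly when the Haantjes torsion vanishes. In the presence of Jordan blocks this condition is no longer necessary.

The Nijenhuis and Haantjes torsions are the first two members of a sequence $\tau^{(m)}_{\A}$, introduced in \cite{KS} and \cite{TT21}. The main theorem of Tempesta and Tondo \cite[Theorem 40]{TT22} concerns an operator $\A$ with real eigenvalues and regular generalized eigen-distributions. It states that if $\tau^{(m)}_{\A}=0$ for some $m$, then these distributions and all their sums are integrable, so that $\A$ is block-diagonal in suitable charts. In \cite[\S 4.2]{TT22} the same authors ask when one can go further, and write $\A$ in a chart as the sum of a diagonal matrix and a strictly upper triangular matrix commuting with it. This is the \emph{Jordan--Chevalley problem}.

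The integrability theorem was applied to commuting families in \cite{RTT}. The strongest version known to us is the splitting theorem of Bolsinov, Konyaev and Matveev \cite{BKM26}. It allows complex and colliding eigenvalues and, for a fixed $m$, expresses the equation $\tau^{(m)}_{\A}=0$ in terms of the blocks. On the Jordan--Chevalley problem, the same authors found necessary and sufficient tensorial conditions for a single Jordan block in dimensions $3$ and $4$ \cite{BKM25}. They also proved that the vanishing of the Haantjes torsion is sufficient, although not necessary, for $\mathrm{gl}$-regular operators, i.e., those with one Jordan block for each eigenvalue \cite{BKM26}. Earlier criteria of a different form are due to Bogoyavlenskij \cite{Bog06} for block-diagonalization, and to Tunitsky \cite{Tun} for triangular and block-triangular reduction.

This article has two purposes.

The first is to turn the theorem of Tempesta and Tondo into an equivalence, with the best possible level. Our Main Theorem (Theorem \ref{th:main}) shows that, for an arbitrary smooth operator in dimension $n\geq3$, mutual integrability is equivalent to the single equation
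\[
\tau^{(2n-3)}_{\A}=0 .
\]
If the Jordan blocks have size at most $\rho$, the level $\max\{2,2\rho-1\}$ can be used instead; for $\rho=1$ this is Haantjes's theorem. Proposition \ref{pr:level} gives the exact level for every Jordan type.

The second is to solve the Jordan--Chevalley problem. Let $\mu_1,\dots,\mu_n$ be the roots of the characteristic polynomial of $\A$. Apply the factors $\A-\mu_k$ to the vector fields one after another, and close under Lie brackets after each step. Theorem \ref{th:CH} states that Jordan--Chevalley charts exist near generic points if and only if the outcome is zero for every ordering of the roots.

We then ask when this criterion can be replaced by a tensor of Haantjes type. From a determinant we construct $n-1$ tensors, polynomial in $\A$ and linear in its first derivatives. They solve the problem for all $\mathrm{gl}$-regular operators, which extends the results of \cite{BKM25} to any dimension and any number of eigenvalues. In fact, they solve it for every Jordan type for which some test linear in the first derivatives does, and we list these types (Theorem \ref{th:tensor}). For general operators, any test needs derivatives of order at least $(n-2)/2$ (Proposition \ref{pr:order}). Ours uses order at most $(n-1)^2$. We do not determine the least possible order.

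\section{Preliminaries on generalized torsions and spectral charts}

Let $M$ be a manifold of dimension $n\geq2$, and let $\A$ be an operator on $M$, that is, a smooth real $(1,1)$ tensor field. Tensors are extended to the complexified tangent bundle $\TC$. Distributions are subbundles of $\TC$, and they are called real when they are invariant under conjugation. We write $\A-\la$ for $\A-\la\boldsymbol{I}$.

\subsection{The polynomial representation}
We use the calculus of \cite{Bog04,KS}. Three commuting variables act on $(1,2)$ tensors by
\[
(xT)(X,Y)=T(\A X,Y),\quad (yT)(X,Y)=T(X,\A Y),\quad (zT)(X,Y)=\A T(X,Y).
\]
Throughout, $u=z-x$ and $v=z-y$.

\begin{definition}
The generalized Nijenhuis torsions of $\A$ are
\[
\tau^{(1)}_{\A}(X,Y)=\A^2[X,Y]+[\A X,\A Y]-\A[X,\A Y]-\A[\A X,Y],\qquad
\tau^{(m)}_{\A}=(uv)^{m-1}\tau^{(1)}_{\A}.
\]
\end{definition}
The Haantjes torsion is $\tau^{(2)}_{\A}$. If one torsion vanishes, so do all those of higher level.

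\subsection{Eigen-distributions}
The \emph{Jordan type} of $\A$ at a point records the sizes of the Jordan blocks of each eigenvalue, and which eigenvalues are real or conjugate. Let $M^\circ$ be the set of points near which the Jordan type is constant. It is open and dense, by lower semicontinuity of the number of distinct eigenvalues and of the rank of a matrix.

Near a point of $M^\circ$, the distinct eigenvalues $\la_1,\dots,\la_s$ are smooth functions. We denote by $r_i$ the multiplicity of $\la_i$, by $\rho_i$ the size of its largest Jordan block, and we set
\[
\cD_i=\ker(\A-\la_i)^{r_i},\qquad \cE_i=\im(\A-\la_i)^{r_i}=\bigoplus_{j\neq i}\cD_j .
\]
The projector onto $\cD_i$ along $\cE_i$ is $\pi_i$. For an unnumbered eigenvalue $\la$ we write $\cD_\la$, $\cE_\la$, $\pi_\la$. There are smooth local frames of $\TC$ in which $\A$ has Jordan normal form; we call them Jordan frames.

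\begin{definition}
The eigen-distributions of $\A$ are mutually integrable if, on $M^\circ$, each $\cD_i$ and each sum of them is involutive.
\end{definition}

Now let $p\in M$ be arbitrary. Draw small disjoint circles $\gamma_i$ centred at the distinct eigenvalues of $\A(p)$. The Riesz projectors $\frac{1}{2\pi\mathrm{i}}\oint_{\gamma_i}(\zeta-\A)^{-1}\rd\zeta$ are smooth near $p$, and we denote their kernels by $\cE_i^p$. If $p\in M^\circ$, then $\cE_i^p=\cE_i$.

\begin{definition}
A spectral chart at $p$ is a family of functions $w^{i,a}$ near $p$ such that, for each $i$, the forms $\rd w^{i,a}$ are a frame of the annihilator of $\cE_i^p$. We require the functions attached to a real eigenvalue of $\A(p)$ to be real, and those attached to conjugate eigenvalues to be conjugate.
\end{definition}
Taking real and imaginary parts gives an ordinary chart. In it $\A$ is block-diagonal, and the block belonging to a pair of conjugate eigenvalues is complex-linear.

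\subsection{Adapted coordinates}
All our charts come from the following form of the Frobenius theorem.

\begin{lemma}\label{lm:flag}
Let $\TC=G_0\supset G_1\supset\dots\supset G_q=\cE$ be involutive distributions near $p$, with coranks $c_k$, and put $r=c_q$. Assume either that all $G_k$ are real, or that $\cE+\overline{\cE}=\TC$. Then there are functions $w^1,\dots,w^r$ near $p$, real in the first case, such that the $\rd w^a$ with $a>r-c_k$ form a frame of the annihilator of $G_k$, for every $k$.
\end{lemma}
\begin{proof}
In the first case, apply the Frobenius theorem successively to the members of the flag.

For the second case, suppose that an involutive distribution $G$ contains some coordinate fields $\partial_1,\dots,\partial_l$. Complete them to a frame of $G$ by fields in the remaining coordinate directions, in reduced echelon form. The bracket of $\partial_j$, $j\leq l$, with such a field lies in $G$ and has zero pivot components, so it is zero. Thus the coefficients of these fields are annihilated by $\partial_1,\dots,\partial_l$.

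Apply this observation in real coordinates that straighten $\cE\cap\overline{\cE}$, which is a real involutive distribution of corank $2r$. It shows that all the $G_k$ descend to the local leaf space. There $\cE$ is involutive and complementary to $\overline{\cE}$. By the Newlander--Nirenberg theorem \cite{NN}, it is spanned by the antiholomorphic coordinate fields of a complex chart. Applying the observation to these fields, we find that $G_k$ is the direct sum of $\cE$ and an involutive holomorphic distribution. The holomorphic Frobenius theorem gives the functions $w^a$.
\end{proof}

\section{Frobenius integrability and the optimal level}

\subsection{The torsions in a Jordan frame}
Fix a Jordan frame $(e_a)$, and let $c$ be the skew-symmetric $(1,2)$ tensor defined by $c(e_a,e_b)=[e_a,e_b]$. The next formula is a compact version of the expansion on generalized eigenvectors given in \cite{TT22}.

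\begin{lemma}\label{lm:frame}
For $m\geq2$ we have $\tau^{(m)}_{\A}=(uv)^m c$.
\end{lemma}
\begin{proof}
Let $\nabla$ be the connection for which the frame is parallel, so that $[X,Y]=\nabla_XY-\nabla_YX+c(X,Y)$. Put $K(X,Y)=(\nabla_X\A)Y$ and $K'(X,Y)=K(Y,X)$. Substitution in the Nijenhuis torsion gives
\[
\tau^{(1)}_{\A}=uv\,c-uK+vK' .
\]
The operator $\nabla_X\A=\sum_i X(\la_i)\pi_i$ commutes with $\A$. Hence $vK=0$ and $uK'=0$, and multiplication by $(uv)^{m-1}$ removes the last two terms.
\end{proof}

Every $(1,2)$ tensor splits into components $T_{ij}^k:\cD_i\times\cD_j\to\cD_k$, and $x,y,z$ preserve this splitting.

\begin{lemma}\label{lm:equiv}
Let $\A$ have constant Jordan type, and let $\rho=\max_i\rho_i$. If $\tau^{(m)}_{\A}=0$ for some $m$, then the eigen-distributions are mutually integrable. Conversely, if they are mutually integrable, then $\tau^{(m)}_{\A}=0$ for $m\geq\max\{2,2\rho-1\}$.
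\end{lemma}
\begin{proof}
Each $\cD_i$ is spanned by fields of the frame. Therefore mutual integrability means that $c_{ij}^k=0$ whenever $k\notin\{i,j\}$.

On the component $(i,j;k)$, the operators $u-(\la_k-\la_i)$ and $v-(\la_k-\la_j)$ are nilpotent. So $uv$ is invertible there if $k\notin\{i,j\}$. Since we may assume $m\geq2$, the first claim follows from Lemma \ref{lm:frame}.

If $k=i$, then $u=(z-\la_i)-(x-\la_i)$ is a difference of commuting operators whose $\rho_i$-th powers vanish, so $u^{2\rho_i-1}=0$. Likewise $v^{2\rho_j-1}=0$ if $k=j$. This proves the converse.
\end{proof}

\subsection{The level of a Jordan type}

\begin{definition}
The level $\ell$ of a Jordan type is the least $m\geq2$ such that $\tau^{(m)}_{\A}=0$ for every operator of that type with mutually integrable eigen-distributions.
\end{definition}

\begin{proposition}\label{pr:level}
Let $\rho$ be the size of the largest Jordan block.
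\begin{itemize}
\item[(i)] If there are at least two distinct eigenvalues, then $\ell=\max\{2,2\rho-1\}$.
\item[(ii)] If there is one eigenvalue, let $\rho'\leq\rho$ be the size of the second block in decreasing order, with $\rho'=0$ if there is none. Put $\sigma=\max\{\rho',\rho-2\}$. Then
\[
\ell=\max\Big\{2,\ \rho+\Big\lfloor\frac{\sigma-1}{2}\Big\rfloor\Big\}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
(i) By Lemma \ref{lm:equiv}, it suffices to give, for $\rho\geq2$, an example with $\tau^{(2\rho-2)}_{\A}\neq0$. Let $\A_0$ be a constant operator of the given type on $\RR^n$. Choose an eigenvalue $\la$ with a Jordan chain $e_1,\dots,e_\rho$, so that $\N e_a=e_{a-1}$ for $\N=(\A_0-\la)|_{\cD_\la}$. Let $\mu\neq\la$ be another eigenvalue.

Take a real matrix $\C$ that preserves each generalized eigenspace and satisfies $\C e_1=e_\rho$. If $\la$ is not real, we define $\C$ on $\cD_\la$ and extend it to $\cD_{\bar\la}$ by conjugation. Let $t$ be a real linear function that is nonzero on $\cD_\mu$, and put
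\[
\A=e^{t\C}\A_0e^{-t\C}.
\]
The eigen-distributions of $\A$ are constant, hence mutually integrable. Applying $e^{t\C}$ to a Jordan basis of $\A_0$ gives a Jordan frame, and at the origin $c(\xi,\eta)=t(\xi)\C\eta-t(\eta)\C\xi$. The component $\cD_\la\times\cD_\mu\to\cD_\la$ of this tensor is $c'(\xi,\eta)=-t(\eta)\C\xi$. Consequently
\[
(u^{2\rho-2}c')(e_\rho,\eta)=\pm\binom{2\rho-2}{\rho-1}t(\eta)\,\N^{\rho-1}\C\N^{\rho-1}e_\rho=\pm\binom{2\rho-2}{\rho-1}t(\eta)\,e_1 ,
\]
which is nonzero for some $\eta\in\cD_\mu$. Since $v$ is invertible on this component, $\tau^{(2\rho-2)}_{\A}\neq0$.

(ii) Here mutual integrability is automatic. Every skew-symmetric tensor $c$ occurs at the origin: use coordinates $q^b$ on $\RR^n$, take the frame $e_a=\partial_a+\frac12\sum_{b,k}c^k_{ba}q^b\partial_k$, and let $\A$ have constant Jordan form in it. By Lemma \ref{lm:frame}, $\ell$ is the least $m\geq2$ such that $(uv)^m$ annihilates all skew-symmetric $(1,2)$ tensors. This number is computed in Lemma \ref{lm:nil} of the Appendix.
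\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{th:main}
Let $\A$ be any operator on a manifold of dimension $n\geq2$, and let $\rho$ be the largest size of a Jordan block of $\A(p)$, $p\in M$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\tau^{(m)}_{\A}=0$ for some $m\geq1$;
\item[(b)] $\tau^{(m)}_{\A}=0$ for $m=\max\{2,2\rho-1\}$;
\item[(c)] $\tau^{(m)}_{\A}=0$ for $m=\max\{2,2n-3\}$;
\item[(d)] the eigen-distributions of $\A$ are mutually integrable;
\item[(e)] $\A$ has a spectral chart at every point of $M$.
\end{itemize}
For $n\geq3$, the level in (c) cannot be lowered. The level in (b) cannot be lowered for any Jordan type with $\rho\geq2$ and at least two distinct eigenvalues.
\end{theorem}
\begin{proof}
Each of (b) and (c) implies (a), and (a) implies (d) by Lemma \ref{lm:equiv}.

Assume (d). By the same lemma, (b) holds on $M^\circ$, and hence on $M$ by continuity. Near a point of $M^\circ$ where all blocks have size at most $n-1$, the lemma also gives (c). At the other points of $M^\circ$ there is a single block of size $n$. Proposition \ref{pr:level}(ii) then gives the level $\max\{2,n+\lfloor(n-3)/2\rfloor\}$, which is at most $\max\{2,2n-3\}$. So (c) holds on $M^\circ$, and hence on $M$.

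Still assuming (d), let $p\in M$. Near each point of $M^\circ$ close to $p$, the distribution $\cE_i^p$ is a sum of eigen-distributions. It is therefore involutive on a dense set, and so on a whole neighbourhood of $p$. If the corresponding eigenvalue of $\A(p)$ is real, then $\cE^p_i$ is real. Otherwise $\cE_i^p+\overline{\cE_i^p}=\TC$. Apply Lemma \ref{lm:flag}, with $q=1$, to each real eigenvalue and to one member of each conjugate pair. This gives (e).

If (e) holds, each $\cE_i$ is involutive on $M^\circ$. Every proper sum of eigen-distributions is an intersection of some of the $\cE_i$, so (d) follows.

The last two statements follow from Proposition \ref{pr:level}(i). For (c), take one block of size $n-1$ and a second eigenvalue.
\end{proof}

\subsection{A comparison with earlier theorems}
The passage from (a) to block-diagonal form is due to \cite{TT22} for regular real spectra, and to \cite{BKM26} in general. The latter paper also constructs the complex structure for Haantjes operators with non-real spectrum. It shows moreover that, at level $m$, each block $L$ satisfies $\mathrm{ad}_L^{m-1}\partial L=0$, where $\partial$ is a derivative in the variables of another block. This is the equation behind Proposition \ref{pr:level}(i).

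What Theorem \ref{th:main} adds is the converse, with the optimal levels. Thus a single computation decides integrability, in the negative as well as in the positive. For example, \cite{TT22} contains a three-dimensional operator with $\tau^{(2)}_{\A}\neq0$ and $\tau^{(3)}_{\A}=0$. We now see that level $3$ settles every case in that dimension.

\section{The Jordan--Chevalley decomposition}

As in Haantjes's theorem, normal forms within a block are sought at generic points; see \cite{BKM25} for examples of what fails elsewhere. In this section $U\subset M^\circ$ is an open set on which the eigenvalues are smooth functions of constant multiplicities.

\subsection{Jordan--Chevalley charts}

\begin{definition}
A Jordan--Chevalley chart is a spectral chart on an open subset of $M^\circ$ in which every block is upper triangular:
\begin{equation}\label{eq:JC}
\rd w^{i,a}\circ(\A-\la_i)\in\langle \rd w^{i,b}: b>a\rangle,\qquad 1\leq a\leq r_i .
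\end{equation}
\end{definition}
For real spectra this is the form requested in \cite[\S4.2]{TT22}, up to a permutation of the coordinates. Indeed, a matrix commutes with a diagonal matrix exactly when its nonzero entries link equal diagonal entries. For non-real eigenvalues, \eqref{eq:JC} is the same form in complex coordinates.

\begin{lemma}\label{lm:chain}
Suppose that near $p\in U$ every eigenvalue $\la$ admits a chain of involutive distributions
\[
\TC=G_0\supset G_1\supset\dots\supset G_q=\cE_\la,\qquad (\A-\la)G_{k-1}\subset G_k,
\]
which are real if $\la$ is real. Then there is a Jordan--Chevalley chart around $p$.
\end{lemma}
\begin{proof}
Take the functions $w^a$ of Lemma \ref{lm:flag} for each real eigenvalue and for one member of each conjugate pair, and use their conjugates for the other member. They form a spectral chart. Given $a$, choose $k$ with $r-c_k<a\leq r-c_{k-1}$. Since $\rd w^a$ annihilates $G_k$, the form $\rd w^a\circ(\A-\la)$ annihilates $G_{k-1}$. It is therefore a combination of the $\rd w^b$ with $b>r-c_{k-1}\geq a$.
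\end{proof}

\subsection{A differential Cayley--Hamilton theorem}
For a module $\mathcal S$ of complex vector fields over the smooth functions, let $\Lie\mathcal S$ be the Lie algebra that it generates. This is again a module, by induction on the length of a bracket and the rule $f[X,Y]=[X,fY]-X(f)Y$.

An \emph{ordering} is a list $\mu_1,\dots,\mu_n$ of the eigenvalues, each repeated according to its multiplicity. Given an ordering, let $\cG_0$ be the module of all complex vector fields on $U$, and put
\begin{equation}\label{eq:G}
\cG_k=\Lie\big((\A-\mu_k)\,\cG_{k-1}\big),\qquad k=1,\dots,n .
\end{equation}
If $\cG_{k-1}$ is $\A$-invariant, then $(\A-\mu_k)\cG_{k-1}\subset\cG_k\subset\cG_{k-1}$, so $\cG_k$ is $\A$-invariant too. Hence the sequence decreases. Without the brackets, the equality $\cG_n=0$ would be the Cayley--Hamilton theorem.

For an eigenvalue $\la$ of multiplicity $r$, we write $\cG_0^\la,\dots,\cG_r^\la$ for the modules obtained from an ordering that begins with $r$ copies of $\la$.

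\begin{theorem}\label{th:CH}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\A$ has a Jordan--Chevalley chart around every point of a dense subset of $U$;
\item[(b)] $\cG_n=0$ for every ordering;
\item[(c)] for every eigenvalue $\la$, of multiplicity $r$, the fields of $\cG_r^\la$ are sections of $\cE_\la$.
\end{itemize}
When they hold, such a chart exists around each point where all the modules $\cG_k^\la$ have locally constant rank.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Fix an ordering and a Jordan--Chevalley chart. Let $k_i$ be the number of occurrences of $\la_i$ among $\mu_1,\dots,\mu_k$, and define
\begin{equation}\label{eq:F}
F_k=\bigcap_i\ \bigcap_{a>r_i-k_i}\ker \rd w^{i,a}.
\end{equation}
These distributions are involutive, and by \eqref{eq:JC} they are $\A$-invariant. If $\mu_k=\la_i$, then $F_k$ is cut out of $F_{k-1}$ by the form $\rd w^{i,a}$ with $a=r_i-k_i+1$. By \eqref{eq:JC}, the form $\rd w^{i,a}\circ(\A-\la_i)$ annihilates $F_{k-1}$. Hence $(\A-\mu_k)F_{k-1}\subset F_k$.

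By induction, the fields of $\cG_k$ are sections of $F_k$ on the domain of the chart. Since $F_n=0$, the fields of $\cG_n$ vanish on a dense set, and so on $U$.

(b)$\Rightarrow$(c). For an ordering that begins with $r$ copies of $\la$, we have
\[
(\A-\mu_n)\cdots(\A-\mu_{r+1})\,\cG_r^\la\subset\cG_n=0 .
\]
The kernel of this product of operators is $\cE_\la$.

(c)$\Rightarrow$(a). The ranks of the modules $\cG_k^\la$ are lower semicontinuous, so they are locally constant on an open dense set. Near a point of this set, $\cG^\la_k$ spans an involutive distribution $G_k$, which is real if $\la$ is real. By construction, $(\A-\la)G_{k-1}\subset G_k\subset G_{k-1}$. Since $\A-\la$ is invertible on $\cE_\la$, each $G_k$ contains $\cE_\la$. Thus $G_r=\cE_\la$ by (c), and Lemma \ref{lm:chain} applies.
\end{proof}

\begin{remark}\label{rm:finite}
The criterion consists of finitely many explicit equations. In an arbitrary chart, let $S_0$ be the natural frame. Let $S_k$ be the set of brackets $[Z_1,[Z_2,\dots,Z_l]\dots]$ with $1\leq l\leq n$ and $Z_j\in(\A-\mu_k)S_{k-1}$. On an open dense set, the span of the brackets of length at most $l$ grows strictly with $l$ until it is involutive, and this happens for some $l\leq n$. By induction, $S_k$ and $\cG_k$ span the same distribution on an open dense set. So $\cG_n=0$ is equivalent to $(\A-\mu_n)S_{n-1}=\{0\}$, a system of order at most $(n-1)^2$.

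Nor is it necessary to solve the characteristic equation. The eigenvalues of multiplicity $r$ are the roots of a square-free polynomial $q_r$, found by Euclid's algorithm, and $\rd\la=-(\rd q_r)(\la)/q_r'(\la)$. Hence (c) can be checked by computing modulo $q_r(\la)$.
\end{remark}

\begin{remark}
For real spectra, requiring $\cG_n=0$ for \emph{one} ordering describes ordinary triangular form. If $\A$ is upper triangular in a chart, read its diagonal from the bottom and use the coordinate flag in place of \eqref{eq:F}. Conversely, if $\cG_n=0$, apply Lemma \ref{lm:flag} to the distributions spanned by the $\cG_k$ where their ranks are locally constant. This variant overlaps in scope with \cite{Tun}, and we have not compared it in detail with the tests given there.
\end{remark}

\section{Tensorial tests for the Jordan--Chevalley problem}

\subsection{The characteristic torsions}
Let $\ve$ be a further variable, and let $\adj$ denote the adjugate matrix. Define functions $p_{abc}$ and one-forms $\theta_{ab}$, polynomial in $\ve$, by
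\begin{align*}
\sum p_{abc}\,x^ay^bz^c&=\det\big((z-\A)+\ve(x-\A)(y-\A)\big),\\
\sum\theta_{ab}\,x^ay^b&=\ve\tr\Big((x-\A)\adj\big[(1+\ve(x-\A))(y-\A)\big]\,\rd\A\Big).
\end{align*}
The adjugate is a polynomial in $\A$, and $\tr(\A^l\rd\A)=\rd\tr(\A^{l+1})/(l+1)$. So the forms $\theta_{ab}$ do not depend on the chart.

\begin{definition}
The characteristic torsions $\cC^{(k)}_{\A}$ are defined by
\begin{multline}\label{eq:C}
\sum_k\ve^k\cC^{(k)}_{\A}(X,Y)=\sum p_{abc}\,\A^c[\A^aX,\A^bY]\\
-\sum\Big(\theta_{ab}(\A^aX)\,\A^bY-\theta_{ab}(\A^aY)\,\A^bX\Big).
\end{multline}
\end{definition}
These expressions are defined on all of $M$. They are polynomial in the components of $\A$ and linear in their first derivatives, and no eigenvalue enters them.

Near a point of $M^\circ$, fix an ordering. For $I\subset\{1,\dots,n\}$, put $\chi_I(\zeta)=\prod_{a\in I}(\zeta-\mu_a)$ and $\B_I=\chi_I(\A)$, and let $I^c$ be the complement of $I$.

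\begin{lemma}\label{lm:roots}
On $M^\circ$ we have
\begin{equation}\label{eq:roots}
\cC^{(k)}_{\A}(X,Y)=\sum_{|I|=k}\B_{I^c}[\B_IX,\B_IY].
\end{equation}
In particular, each $\cC^{(k)}_{\A}$ is a vector-valued $2$-form on $M$, and it is zero unless $1\leq k\leq n-1$.
\end{lemma}
\begin{proof}
Write $\chi_I(\zeta)=\sum f_a\zeta^a$. We have $\sum \rd f_a\,\zeta^a=-\sum_{a\in I}\rd\mu_a\,\chi_{I\setminus\{a\}}(\zeta)$. The Leibniz rule therefore gives
\begin{multline*}
\B_{I^c}[\B_IX,\B_IY]=\sum_{a,b} f_af_b\,\B_{I^c}[\A^aX,\A^bY]\\
-\sum_{a\in I}\Big(\rd\mu_a(\B_IX)\,\B_{\{a\}^c}Y-\rd\mu_a(\B_IY)\,\B_{\{a\}^c}X\Big).
\end{multline*}
Multiply by $\ve^{|I|}$ and sum over $I$. The first terms give the first sum in \eqref{eq:C}, because
\[
\sum_I\ve^{|I|}\chi_I(x)\chi_I(y)\chi_{I^c}(z)=\prod_a\big((z-\mu_a)+\ve(x-\mu_a)(y-\mu_a)\big).
\]
The other terms are described by the polynomial
\[
\sum_a\rd\mu_a\,\chi_{\{a\}^c}(y)\sum_{I\ni a}\ve^{|I|}\chi_I(x)
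=\ve\sum_a(x-\mu_a)\prod_{b\neq a}\big[(1+\ve(x-\mu_b))(y-\mu_b)\big]\,\rd\mu_a .
\]
This equals $\sum\theta_{ab}x^ay^b$, since $\tr(h(\A)\rd\A)=\sum_a h(\mu_a)\rd\mu_a$ for every polynomial $h$. This proves \eqref{eq:roots}.

By the Cayley--Hamilton theorem, $\B_{I^c}\B_I=0$. So each term of \eqref{eq:roots} is bilinear over functions, and the terms with $k=0$ and $k=n$ vanish. Both facts extend to $M$ by continuity.
\end{proof}

\begin{lemma}\label{lm:R}
All the characteristic torsions vanish if and only if, on $M^\circ$, every eigenvalue $\la$ of multiplicity $r$ satisfies
\begin{equation}\label{eq:R}
R_j(X,Y):=\pi_\la(\A-\la)^{r-j}\big[(\A-\la)^jX,(\A-\la)^jY\big]=0,\qquad j=1,\dots,r,
\end{equation}
for all vector fields $X,Y$.
\end{lemma}
\begin{proof}
Let $L$ be the set of indices $a$ with $\mu_a\neq\la$. Group the sets $I$ in \eqref{eq:roots} according to $J=I\cap L$ and $j=|I\setminus L|$. Since $\pi_\la(\A-\la)^r=0$, the terms with $j=0$ disappear after projection, and
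\[
\pi_\la\cC^{(k)}_{\A}(X,Y)=\sum_{j=1}^r\binom rj\sum_{J\subset L,\ |J|=k-j}\B_{L\setminus J}\,R_j(\B_JX,\B_JY).
\]
Hence \eqref{eq:R}, for all eigenvalues, implies that the torsions vanish.

Conversely, for $k\leq r$ the right-hand side is $\binom rk\B_LR_k(X,Y)$ plus terms with $j<k$. The operator $\B_L$ is invertible on $\cD_\la$. So, if the torsions vanish, induction on $k$ gives $R_1=\dots=R_r=0$.
\end{proof}

\subsection{The criterion and its exact range}

\begin{definition}
A Jordan type is elementary in either of the following cases:
\begin{itemize}
\item[(E1)] each eigenvalue is semisimple or has a single Jordan block;
\item[(E2)] there is only one eigenvalue $\la$, and $\A-\la$ has rank one.
\end{itemize}
\end{definition}
Case (E1) contains all semisimple and all $\mathrm{gl}$-regular operators.

By a \emph{linear test} we mean a system of homogeneous linear equations on the first derivatives $\partial_k\A^i_j$, whose coefficients are arbitrary functions of the $\A^i_j$. The vanishing of any of the tensors considered above is such a test, and so are the conditions of \cite{BKM25}.

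\begin{theorem}\label{th:tensor}
\begin{itemize}
\item[(i)] If $\A$ has Jordan--Chevalley charts around a dense set of points, then
\begin{equation}\label{eq:Czero}
\cC^{(1)}_{\A}=\dots=\cC^{(n-1)}_{\A}=0 .
\end{equation}
\item[(ii)] If \eqref{eq:Czero} holds, then the eigen-distributions of $\A$ are mutually integrable. Moreover, $\A$ has a Jordan--Chevalley chart around every point of $M^\circ$ at which its type is elementary.
\item[(iii)] For a type that is not elementary, no linear test characterizes the existence of Jordan--Chevalley charts. More precisely, there is an operator of that type on $\RR^n$ that has no such chart, and yet passes every linear test that is necessary for that type.
\end{itemize}
\end{theorem}
\begin{proof}
(i) In a Jordan--Chevalley chart, take the flag \eqref{eq:F} for an ordering that begins with $r$ copies of $\la$. The fields $(\A-\la)^jX$ lie in the involutive distribution $F_j$, and $(\A-\la)^{r-j}F_j\subset F_r=\cE_\la$. So \eqref{eq:R} holds on a dense set, hence on $M^\circ$, and Lemma \ref{lm:R} applies.

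(ii) The equation $R_r=0$ says that $\cE_\la$ is involutive. This gives mutual integrability. For the second claim we use Lemma \ref{lm:chain}, with $G_j=\im(\A-\la)^j$.

If $\la$ is semisimple, then $G_j=\cE_\la$ for all $j\geq1$. If $\la$ has a single block, then
\[
G_j=\cE_\la\oplus\ker(\A-\la)^{r-j}=\ker\big(\pi_\la(\A-\la)^{r-j}\big),
\]
so $R_j=0$ says that $G_j$ is involutive. In case (E2), $G_1$ has rank one and $G_2=0$. In all cases the chain is involutive.

(iii) \emph{Construction.} Let $\A_0$ be a constant operator of the given type, with a Jordan basis invariant under conjugation. Some eigenvalue $\la$ has at least two blocks and is not semisimple. Let $e_1,\dots,e_\rho$ and $f_1,\dots,f_{\rho'}$ be its two longest Jordan chains, so that $\rho\geq2$ and $\rho\geq\rho'\geq1$. Choose vectors $X,Y$ and a linear function $t$ with $t(X)=1$ as follows.
\begin{itemize}
\item If $\la$ is real and $s\geq2$, take $Y=e_1$, a real $X\in\cE_\la$, and a real $t$ vanishing on $\cD_\la$.
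\item If $\la$ is not real, take $Y=e_1$ and $X=\bar e_1\in\cE_\la$.
\item If $s=1$ and $\rho'\geq2$, take $Y=e_1$ and $X=f_1$.
\item If $s=1$ and $\rho'=1$, then $\rho\geq3$, because (E2) is excluded. Take $Y=e_2$ and $X=e_1$.
\end{itemize}
In the last three cases, $t$ is the coordinate dual to $X$ in the Jordan basis.

Let $\C_1$ send $Y$ to $f_{\rho'}$, and let $\C_2$ send $f_{\rho'}$ to $e_\rho$; each of them annihilates the other basis vectors. Put $\C=\C_1+\C_2$ and
\[
\A=g\A_0g^{-1},\qquad g=\begin{cases}\exp(t\C)&\text{if $\la$ is real},\\ \exp(t\C+\bar t\,\overline{\C})&\text{otherwise}.\end{cases}
\]
Define $\A_1$ and $\A_2$ in the same way from $\C_1$ and $\C_2$. All three operators are real, and they have the same eigen-distributions as $\A_0$. Viewing $X$ as a constant field, we have
\begin{equation}\label{eq:twist}
[X,g\xi]=g\C\xi,\qquad \xi\in\cD_\la .
\end{equation}

\emph{The operator $\A$ has no Jordan--Chevalley chart.} On any open set, let $\mathcal W$ be the module spanned by the sections of $\cE_\la$ and all the fields $ge_a$, $gf_a$. Then $(\A-\la)\mathcal W$ contains the sections of $\cE_\la$, the $ge_a$ with $a<\rho$, and the $gf_a$ with $a<\rho'$. In particular it contains $gY$. It also contains $X$, which lies in $\cE_\la$ if $s\geq2$ and equals $gX$ if $s=1$. By \eqref{eq:twist},
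\[
[X,gY]=gf_{\rho'},\qquad [X,gf_{\rho'}]=ge_\rho .
\]
Thus $\mathcal W\subset\Lie((\A-\la)\mathcal W)$. By induction $\mathcal W\subset\cG_k^\la$ for all $k$, and condition (c) of Theorem \ref{th:CH} fails.

\emph{The operator $\A$ passes every necessary linear test.} Order the basis of $\cD_\la$ with the chain $(f_a)$ first. Then $\A_0-\la$ and $\C_1$ are strictly upper triangular on $\cD_\la$, so the dual linear coordinates give a Jordan--Chevalley chart for $\A_1$. Putting the chain $(e_a)$ first does the same for $\A_2$. At the origin,
\[
\A=\A_1=\A_2,\qquad \partial\A=\partial\A_1+\partial\A_2 .
\]
So $\A$ passes there every linear test that $\A_1$ and $\A_2$ pass.

Finally, $t\circ\C=t\circ\overline{\C}=0$, so $g(q+g(q)q')=g(q)g(q')$ for $q,q'\in\RR^n$. Hence the affine map $q'\mapsto q+g(q)q'$ preserves $\A$. Transporting $\A_1$ and $\A_2$ by this map gives the same conclusion at any point $q$.
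\end{proof}

\begin{example}
If $\A=\la+\N$ has only one eigenvalue, then \eqref{eq:roots} becomes
\[
\cC^{(k)}_{\A}(X,Y)=\binom nk\N^{n-k}[\N^kX,\N^kY].
\]
For a single block these are the Frobenius obstructions of the distributions $\im\N^k$; related tensors for nilpotent operators appear in \cite{DPT}. The role of \eqref{eq:C} is to combine the obstructions of all the eigenvalues without computing them.

On $\RR^4$, put $\xi=\partial_3+q^2\partial_4$, where $q^2$ is the second coordinate. Define $\N$ by $\partial_4\mapsto\xi\mapsto\partial_2\mapsto\partial_1\mapsto0$. It is shown in \cite{BKM25} that this operator has no triangular form, although it satisfies the necessary condition $\tau^{(3)}_{\N}=0$ of \cite{TT22}. Here $\cC^{(1)}_{\N}(\partial_4,\xi)=4\N^3[\xi,\partial_2]=-4\partial_1$ detects the obstruction.

For two blocks of size $2$ with the same eigenvalue, Proposition \ref{pr:level}(ii) gives $\ell=2$. The operator of Theorem \ref{th:tensor}(iii) is then a Haantjes operator with no triangular form. So $\mathrm{gl}$-regularity cannot simply be dropped from the sufficient condition of \cite{BKM26}.
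\end{example}

\subsection{The order of a general test}
Allowing nonlinear equations, or a fixed number of additional derivatives, is still not enough to treat all operators.

\begin{proposition}\label{pr:order}
Let $n\geq3$ and $0\leq 2k<n-2$. There is an operator $\A$ on $\RR^n$, with real spectrum and constant Jordan type, that has no Jordan--Chevalley chart, but whose $k$-jet at each point is the $k$-jet of an operator of the same type that has one. Hence no condition on $k$-jets characterizes the existence of such charts.
\end{proposition}
\begin{proof}
Put $r=n-1$ and write $\RR^n=\RR^r\times\RR$, with $t$ the last coordinate. Let $e_0,\dots,e_{r-1}$ be a basis of $\RR^r$, with dual basis $(e^a)$. Define
\[
\xi(t)=\sum_{b=0}^{r-1}\frac{t^b}{b!}\,e_b,\qquad
\alpha(t)=\sum_{a=0}^{r-1}\frac{(-t)^a}{a!}\,e^{r-1-a},\qquad
\A=\xi(t)\otimes\alpha(t)+\partial_t\otimes\rd t .
\]
Then $\langle\alpha(t),\xi(t')\rangle=(t'-t)^{r-1}/(r-1)!$. So the first block is nilpotent of rank one, and the Jordan type is constant.

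For $\la=0$, the module $\cG_1^\la$ contains $\partial_t$ and $\xi$, and therefore all the derivatives of $\xi$. These fields span the tangent space at every point. Hence every $\cG^\la_j$ is the module of all vector fields, and condition (c) of Theorem \ref{th:CH} fails on each open set.

Fix $t_0$, and replace $\xi$ and $\alpha$ by their Taylor polynomials of degree $k$ at $t_0$. The resulting operator has the same $k$-jet as $\A$ along $t=t_0$. Since $2k<r-1$, we have $\langle\alpha^{(a)}(t_0),\xi^{(b)}(t_0)\rangle=0$ for $a,b\leq k$. The new first block therefore annihilates the fixed subspace $W=\langle\xi^{(b)}(t_0):b\leq k\rangle$ and takes its values in $W$. It has rank one near $t_0$, and it is strictly upper triangular in any basis of $\RR^r$ that begins with a basis of $W$. The dual linear coordinates, together with $t$, form a Jordan--Chevalley chart.
\end{proof}

By Remark \ref{rm:finite}, the least order of a test valid for all Jordan types in dimension $n$ thus lies between $(n-2)/2$ and $(n-1)^2$. Its exact value remains open.

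\section{Appendix}

\subsection{The nilpotency index for a single eigenvalue}
We complete the proof of Proposition \ref{pr:level}(ii), keeping its notation.

\begin{lemma}\label{lm:nil}
Let $\A$ be an endomorphism with a single eigenvalue of a vector space of dimension at least $2$, and let $m\geq1$. Then $(uv)^m$ annihilates all skew-symmetric $(1,2)$ tensors if and only if $m\geq\rho+\lfloor(\sigma-1)/2\rfloor$.
\end{lemma}
\begin{proof}
Subtracting the eigenvalue does not change $u$ or $v$, so we take $\A$ nilpotent. The stated inequality is equivalent to $2m>2\rho+\sigma-3$.

Decompose the space into Jordan blocks. The bilinear maps from a pair of blocks of sizes $\alpha,\beta$ to a block of size $\gamma$ form a free module of rank one over
\[
\mathcal R(\alpha,\beta,\gamma)=\RR[x,y,z]/(x^\alpha,y^\beta,z^\gamma).
\]
A generator is the tensor product of the covectors dual to the eigenvectors of the first two blocks with the last vector of the Jordan chain of the third.

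If the first two blocks are different, the corresponding component of a skew-symmetric tensor is arbitrary. If they coincide, it is represented by an arbitrary polynomial antisymmetric in $x,y$. Such polynomials are multiples of $x-y$, and $x-y$ is one of them. Up to exchanging $x$ and $y$, the rings for smaller blocks are quotients of those for the largest ones. So $(uv)^m$ annihilates all skew-symmetric tensors exactly when
\begin{equation}\label{eq:two}
(uv)^m=0\ \text{ in }\mathcal R(\rho,\rho',\rho)\qquad\text{and}\qquad (x-y)(uv)^m=0\ \text{ in }\mathcal R(\rho,\rho,\rho).
\end{equation}
The binomial theorem gives
\begin{align*}
(uv)^m&=\sum_{a,b=0}^m(-1)^{a+b}\binom ma\binom mb x^ay^bz^{2m-a-b},\\
(x-y)(uv)^m&=\sum_{a,b=0}^{m+1}(-1)^{a+b}\,\frac{b-a}{m+1}\binom{m+1}a\binom{m+1}b x^ay^bz^{2m+1-a-b}.
\end{align*}
A nonzero monomial of $\mathcal R(\rho,\rho',\rho)$ has degree at most $2\rho+\rho'-3$. A nonzero monomial of $\mathcal R(\rho,\rho,\rho)$ with $a\neq b$ has degree at most $3\rho-4$. Hence \eqref{eq:two} holds if $2m>2\rho+\sigma-3$.

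For the converse, it suffices to treat $m=\rho-1+\lfloor(\sigma-1)/2\rfloor$, the largest integer with $2m\leq2\rho+\sigma-3$. If $\sigma=0$, then $\rho=2$ and this integer is $0$, so there is nothing to prove. Otherwise $m\geq\rho-1$. If $\sigma=\rho'$, take $(a,b)=(\rho-1,\rho'-1)$ in the first expansion. If $\sigma=\rho-2$, take $(a,b)=(\rho-1,\rho-2)$ in the second. In each case the coefficient is nonzero and the exponent of $z$ lies between $0$ and $\rho-1$. So \eqref{eq:two} fails.
\end{proof}

\end{document}
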